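\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rmrk}{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{The Sub-packetization of Bandwidth Adaptive\\ Minimum Storage Regenerating Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ minimum storage regenerating (MSR) code is bandwidth adaptive if it repairs a node at optimal bandwidth for every number of helpers $d$ in a prescribed set $D$. Let $L$ be the least common multiple, and $\sigma\ge2$ the minimum, of the numbers $d-k+1$. We show that the least per-node storage $\alpha^*$ of a linear code of this kind satisfies $\log\alpha^*=\Theta(\log L+\frac{k}{\sigma}\log\sigma)$ for all $n$, $k$ and $D$, with absolute constants. If $\min D\ge 2k-2$, then $\alpha^*=L$ exactly. The codes are built from tensor products of generic subspaces over large fields, and their size does not depend on $n$. The matching lower bound is new already for a single value of $d$, where it closes the logarithmic gap in the exponent of the Alrabiah--Guruswami bound.
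\end{abstract}

\section{Introduction}

A distributed storage system has to survive the loss of nodes, and it has to replace them without moving much data. Regenerating codes \cite{Regenerating} address both needs. At the \emph{minimum storage regenerating} (MSR) point, a file of $k\alpha$ symbols is spread over $n$ nodes holding $\alpha$ symbols each, and any $k$ nodes determine the file. A lost node is rebuilt exactly from any $d$ helpers, each of which sends
\begin{align}\label{eq_beta}
\beta(d)=\frac{\alpha}{d-k+1}
\end{align}
symbols, the least amount possible. The per-node storage $\alpha$, also called the sub-packetization, fixes how finely the data must be split, so it should be small.

The number of nodes able to help changes over time. This motivates \emph{bandwidth adaptive} codes, which attain (\ref{eq_beta}) for all $d$ in a set $D$ at once. Write $L$ and $\sigma$ for the least common multiple and the minimum of the numbers $d-k+1$, $d\in D$. Since $\beta(d)$ is an integer, $L$ divides $\alpha$. The question is how much larger than $L$ the storage must be.

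Adaptive exact repair was first achieved asymptotically in \cite{Asymptotic}, and then with $\alpha=L^n$ by Ye and Barg \cite{YeBarg}. Liu, Li and Tang \cite{LLT} lowered this to $L^{\lceil n/\sigma\rceil}$ for $\sigma\in\{2,3,4\}$, and to $\lcm(4,L)^{\lceil n/4\rceil}$ otherwise. These are the smallest values we know of for general $D$. Mahdaviani, Mohajer and Khisti \cite{MMK} extended the product matrix code of \cite{PM} to the set $D=\{2(k-1),3(k-1),\dots,(\delta+1)(k-1)\}$, with $\alpha=(k-1)\lcm(1,\dots,\delta)$. Their scheme needs every $d$ to be a multiple of $k-1$, and they left the high-rate case open.

More is known for a single $d$. With $s=d-k+1$, there are codes with $\alpha=s^{\lceil n/(s+1)\rceil}$ \cite{LWHY} and with $\alpha=s^k$ \cite{Cascade}. Duursma and Wang \cite{DW} proposed a multilinear extension of the product matrix code with $\alpha=\binom{js}{j}$ for $k-1=js$. It rests on a conjecture that a certain determinant is nonzero, which was recently proved for $j=2,3$ \cite{Wang26}. In the other direction, Alrabiah and Guruswami \cite{AG} proved $\alpha\ge\exp((k-1)/4s)$ for linear codes. A bound of the form $s^{\Omega(k/s)}$, which would match the constructions, was known under the further assumption of optimal access \cite{BVK}.

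In this work we determine $\log\alpha$ up to an absolute constant factor for every $n$, $k$ and $D$, and we determine $\alpha$ itself when $\min D\ge2k-2$. The next section gives the model and the precise statement.

\section{Model and Main Results}

\subsection{Model}

Throughout, $k\ge2$ and $D$ is a nonempty subset of $\{k+1,\dots,n-1\}$. The value $d=k$ is left out because every code below supports it by full download. We regard the file as a linear functional on a vector space. To store or send a subspace means to store or send the values of the file on a basis of that subspace.

\begin{defn}[Linear Bandwidth Adaptive MSR Code]\label{def_code}
An $(n,k,D)$ code with per-node storage $\alpha$ consists of a vector space $\F$ of dimension $k\alpha$ and subspaces $W_1,\dots,W_n$ of dimension $\alpha$, one for each node, with two properties.
\begin{itemize}
\item \emph{Data reconstruction:} any $k$ of the $W_h$ span $\F$.
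\item \emph{Exact repair:} for each node $f$, each $d\in D$ and each set $\mathcal H$ of $d$ other nodes, there are subspaces $S_h\subseteq W_h$ of dimension $\alpha/(d-k+1)$ such that $W_f\subseteq\sum_{h\in\mathcal H}S_h$.
\end{itemize}
\end{defn}

\begin{defn}[Optimal Per-node Storage]
We denote by $\alpha^*=\alpha^*(n,k,D)$ the least $\alpha$ for which an $(n,k,D)$ code exists over some finite field.
\end{defn}

We use the notation
\begin{align*}
\mu=k-1,\qquad \Sigma=\{d-\mu: d\in D\},\qquad \sigma=\min\Sigma,\qquad L=\lcm\Sigma .
\end{align*}

\subsection{Main Results}

\begin{thm}\label{Thm_main}
There is an absolute constant $C$ such that the following hold for all $n$, $k$ and $D$.
\begin{enumerate}
\item[(a)] If $\min D\ge2k-2$, then $\alpha^*=L$.
\item[(b)] If $\min D\le2k-2$, then $\alpha^*\le L^2\,\sigma^{C\mu/\sigma}$. If also $\max D\le 2k-2$, then $\alpha^*\le L\,\sigma^{C\mu/\sigma}$.
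\item[(c)] In all cases, $\alpha^*\ge\max\{L,\ \sigma^{\lceil\mu/\sigma\rceil/2}\}$.
\end{enumerate}
Consequently, with absolute implied constants,
\begin{align}\label{eq_theta}
\log\alpha^*=\Theta\Big(\log L+\frac{k}{\sigma}\log\sigma\Big).
\end{align}
\end{thm}

To obtain (\ref{eq_theta}) in case (a), note that there $\frac k\sigma\log\sigma\le2\log L$. For the set $D$ treated in \cite{MMK} one has $L=(k-1)\lcm(1,\dots,\delta)$, so part (a) extends the value of $\alpha$ found there to every set in the product matrix range. For the full set $D=\{k+1,\dots,n-1\}$, Chebyshev's estimate $\log L=\Theta(n-k)$ gives $\log\alpha^*=\Theta(n)$. For the codes of \cite{YeBarg,LLT}, $\log\alpha$ has order $n(n-k)$.

The codes of \cite{YeBarg,LLT,MMK} are explicit over small fields, and those of \cite{LLT} have optimal access. Ours are obtained by a generic choice over a large finite field, of any prescribed characteristic, and we claim neither property.

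Section \ref{Sec_scheme} proves part (a), Section \ref{Sec_shared} proves part (b), and Section \ref{Sec_lower} proves part (c).

\section{Coding Scheme}\label{Sec_scheme}

We work over the algebraic closure $\K$ of a finite field. A statement holds \emph{generically} if it holds on a nonempty Zariski open subset of an irreducible variety of parameters. Finitely many such statements can be satisfied together, and a point satisfying them is defined over a finite subfield of $\K$. For subspaces of fixed dimensions, forming a direct sum is an open condition. It is therefore enough to exhibit each direct sum for one choice of the parameters, and different sums may use different choices. When we say that an object built from the parameters is generic in some variety, we mean that its values are dense in that variety.

A \emph{family} in a space $P$ is a set of subspaces of equal dimension, parametrized by an irreducible variety. It is \emph{$a$-exact} if $P$ is the direct sum of some $a$ members, and hence of $a$ generic members. Coordinate subspaces \emph{cover $P$ $a$ times} if every basis vector lies in exactly $a$ of them. A family is an \emph{$(a,b)$-cover} if it has $b$ members that cover $P$ $a$ times in some basis. The tensor product of two families consists of the tensor products of their members.

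\begin{lem}\label{Lem_cover}
(i) Suppose that coordinate subspaces $P_1,\dots,P_b$ cover $P$ $a$ times, and let $Q_1,\dots,Q_b$ be generic members of an $a$-exact family in $Q$. Then $P\otimes Q=\bigoplus_h P_h\otimes Q_h$. In particular, the tensor product of an $(a,b)$-cover and an $a$-exact family is $b$-exact.

(ii) If integers $0\le c_h\le N$ have sum $aN$, then there are coordinate subspaces of dimensions $c_h$ that cover $\K^N$ $a$ times. In particular, when $aN/b$ is an integer, the subspaces of that dimension form an $(a,b)$-cover.
\end{lem}
\begin{proof}
For (i), split $P\otimes Q$ along the basis of $P$. Each copy of $Q$ receives $a$ of the $Q_h$, and it is their direct sum. For (ii), lay out consecutive intervals of lengths $c_h$ and reduce modulo $N$.
\end{proof}

\subsection{Coding for Storage}

The code is a tensor product of two kinds of families, which we call factors.
\begin{itemize}
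\item The \emph{exterior factor} of type $(a,b)$, for $1\le a<b$, lies in $\Lambda^a\K^b$. Its members are the subspaces $y\wedge\Lambda^{a-1}\K^b$ with $y\neq0$, of dimension $\binom{b-1}{a-1}$. This family is taken from \cite{DW}.
\item The \emph{subspace factor} of type $(j,j+1)$ and multiplicity $m$ lies in $\K^{(j+1)m}$. Its members are all subspaces of codimension $m$.
\end{itemize}

\begin{lem}\label{Lem_factor}
A factor of type $(a,b)$ is an $(a,b)$-cover. If $a\ge2$, $P_f$ is any member and $P_h$ is a generic member, then $P_f\cap P_h$ is a generic member of an $(a-1,b-1)$-cover in $P_f$.
\end{lem}
\begin{proof}
For an exterior factor, let $y$ run through a basis of $\K^b$. Each basis vector of $\Lambda^a\K^b$ is then covered $a$ times. Wedging with $y_f$ identifies $\Lambda^{a-1}(\K^b/\K y_f)$ with $P_f$, and under this map $P_f\cap P_h$ corresponds to $\bar y_h\wedge\Lambda^{a-2}(\K^b/\K y_f)$. For a subspace factor, $P_f\cap P_h$ is a generic subspace of codimension $m$ in the $jm$-dimensional space $P_f$. Both claims then follow from Lemma \ref{Lem_cover}(ii).
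\end{proof}

The design parameters are a set $J\subseteq\{1,\dots,\mu\}$ of \emph{levels} and a multiplicity $m_j$ for each $j\in J$. Partition $\{1,\dots,\mu\}$ into \emph{blocks}, namely the singletons $\{j\}$ with $j\in J$ and the maximal runs of consecutive integers outside $J$. To $\{j\}$ attach the subspace factor of type $(j,j+1)$ and multiplicity $m_j$, and call its ambient space $P^{(j)}$. To a run $\{a,\dots,b-1\}$ attach the exterior factor of type $(a,b)$. The types form a chain from $1$ to $k$.

Let $X$ be the tensor product of the ambient spaces. Node $h$ chooses a generic member of every factor and stores their tensor product $X_h\subseteq X$. Its member in $P^{(j)}$ is written $P^{(j)}_h$. The parameters of the node also include a complete flag of $P^{(j)}$ through $P_h^{(j)}$, which is used only in its repair. The dimensions of the members telescope to
\begin{align}\label{eq_xi}
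\xi:=\dim X_h=N(J)\prod_{j\in J}m_j,\qquad N(J)=\frac{\mu!}{\prod_{\text{blocks }I}|I|!}.
\end{align}

\subsection{Data Reconstruction}

\begin{thm}\label{Thm_rec}
The family of subspaces $X_h$ is $k$-exact in $X$. Thus, generically, any $k$ nodes recover the file.
\end{thm}
\begin{proof}
Start from the $1$-exact family $\{\K\}$ and multiply by the factors in increasing order, using Lemmas \ref{Lem_cover}(i) and \ref{Lem_factor}.
\end{proof}

\subsection{Bandwidth Adaptive Exact Repair}

Fix a failed node $f$ and a level $j\in J$. Let $Q$ be the tensor product of the ambient spaces of the factors below level $j$ and the members of node $f$ in the factors above level $j$. For $h\ne f$, let $Q_h\subseteq Q$ be the tensor product of the members of $h$ below level $j$ and the intersections of the members of $f$ and $h$ above it. Up to the order of the factors,
\begin{align}\label{eq_incl}
X_f\subseteq P_f^{(j)}\otimes Q,\qquad P_h^{(j)}\otimes Q_h\subseteq X_h .
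\end{align}

\begin{lem}\label{Lem_Q}
With the parameters of $f$ fixed, $Q_h$ is a generic member of a $\mu$-exact family in $Q$. Moreover, $\xi=m_j\,\mu\dim Q_h$.
\end{lem}
\begin{proof}
As in Theorem \ref{Thm_rec}, the factors below level $j$ give a $j$-exact family. The factors above it have types running from $j+1$ to $k$. By Lemma \ref{Lem_factor}, their intersections with the members of $f$ are covers with types running from $j$ to $\mu$. Lemma \ref{Lem_cover}(i) now gives the first claim. The lower ambient space is $j$ times as large as its members, and $\dim P_f^{(j)}=jm_j$. Hence $\xi=m_j\dim Q=m_j\mu\dim Q_h$.
\end{proof}

\begin{thm}\label{Thm_rep}
Let $d=\mu+s$. Suppose that $j=\lceil\mu/s\rceil$ belongs to $J$ and that $s$ divides $m_j\mu$. Then, generically, every node can be repaired from any $d$ helpers, each sending $\xi/s$ symbols.
\end{thm}
\begin{proof}
The integer $m_jd/s=m_j(1+\mu/s)$ lies between $jm_j$ and $(j+1)m_j$. Let $G\supseteq P_f^{(j)}$ be the space of this dimension in the flag of $f$. Helper $h$ sends
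\begin{align*}
S_h=(G\cap P_h^{(j)})\otimes Q_h\subseteq X_h .
\end{align*}
Here $G\cap P_h^{(j)}$ is a generic subspace of $G$ of dimension $m_j\mu/s=(\mu/d)\dim G$. Such subspaces form a $(\mu,d)$-cover. By Lemmas \ref{Lem_cover} and \ref{Lem_Q}, the $d$ spaces $S_h$ have direct sum $G\otimes Q$, which contains $X_f$ by (\ref{eq_incl}). Finally, $\dim S_h=(m_j\mu/s)\dim Q_h=\xi/s$.
\end{proof}

We also need the shortening operation of \cite{PM}. Given an $(n+i,k+i,D+i)$ code, pass to the quotient of $\F$ by the sum of its last $i$ nodes. Adjoining these nodes to any data collector or helper set shows that the result is an $(n,k,D)$ code. The values of $\alpha$ and $\Sigma$ do not change.

\begin{proof}[Proof of Theorem \ref{Thm_main}(a)]
We know that $L$ divides $\alpha^*$. The hypothesis says that $\sigma\ge\mu$, so by shortening it suffices to treat $\mu=\sigma$. Take $J=\{1\}$ and $m_1=L/\mu$. Every $s\in\Sigma$ has $\lceil\mu/s\rceil=1$ and divides $m_1\mu$. Theorems \ref{Thm_rec} and \ref{Thm_rep} give a code, and $\xi=\mu m_1=L$ by (\ref{eq_xi}).
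\end{proof}

\begin{rmrk}
Theorem \ref{Thm_rep} applies at every rate. For $k=10$ and $D=\{11,12,13\}$, take $J=\{3,5\}$, $m_3=4$ and $m_5=2$. This gives $\alpha=60480$ for every $n\ge14$. At $n=14$, the codes of \cite{LLT} and \cite{YeBarg} need $12^7>3.5\cdot10^7$ and $12^{14}$, respectively. For a single $d$ with $\mu=js$, the choice $J=\{j\}$, $m_j=1$ gives $\alpha=j\binom{js}{j}$. This is $j$ times the value conjectured in \cite{DW}, and it holds for all $j$ and $s$.
\end{rmrk}

\section{Coding Scheme with a Shared Multiplicity}\label{Sec_shared}

In the scheme above, each level pays separately for the divisibility conditions that it serves, so (\ref{eq_xi}) can contain a high power of $L$. We now add one factor that meets these conditions for all levels $j\ge2$ together. In this section $2\le\sigma\le\mu$.

\subsection{Coding for Storage and Data Reconstruction}

Let $M$ be the least common multiple of the $s\in\Sigma$ with $s\le\mu$. Let $M'$ be that of the $s\in\Sigma$ with $s>\mu$, or $1$ if there are none. Put
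\begin{align*}
J=\{\lfloor\mu/s\rfloor+1:s\in\Sigma\},\qquad m_1=M',\qquad m_j=2\mu(\mu+1)\quad(j\ge2).
\end{align*}
Construct $X$ and $X_0,X_1,\dots,X_n$ as in Section \ref{Sec_scheme}, where node $0$ is auxiliary. Let $E=\K^{(\mu+3)M}$ carry a generic complete flag $E^{(i)}$, with $\dim E^{(i)}=i$, and set $E_0=E^{(kM)}$. Each node $h\ge1$ chooses a generic subspace $E_h\subset E$ of codimension $M$. Define
\begin{align*}
\F=(E\otimes X)/(E_0\otimes X_0),\qquad W_h=\text{the image of }E_h\otimes X_h\text{ in }\F .
\end{align*}

\begin{thm}\label{Thm_rec2}
Generically, each $W_h$ has dimension $\alpha=(\mu+2)M\xi$, and $\F$ is the direct sum of any $k$ of them.
\end{thm}
\begin{proof}
Cut a basis of $E_0$ into $k$ parts of size $M$, and extend it to a basis of $E$. For the $k$ given nodes, take $E_h$ to be coordinate subspaces that omit one part each, with different nodes omitting different parts. Together with $E_0$ they cover $E$ $k$ times. By Lemma \ref{Lem_cover}(i) and Theorem \ref{Thm_rec}, $E\otimes X=(E_0\otimes X_0)\oplus\bigoplus_hE_h\otimes X_h$.
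\end{proof}

\subsection{Bandwidth Adaptive Exact Repair}

\begin{thm}\label{Thm_rep2}
Generically, for every $s\in\Sigma$, every node can be repaired from any $d=\mu+s$ helpers, each sending $\alpha/s$ symbols.
\end{thm}

\begin{proof}
Let $j=\lfloor\mu/s\rfloor+1$ and $B=m_j$. Fix the failed node $f$, and for this proof relabel the helpers as $1,\dots,d$. Let $Q$, $Q_0$ and $Q_h$ be as in Lemma \ref{Lem_Q}.

\smallskip
\emph{Step 1: Parameters.} We choose integers $A$, $A'$ and $u$ as follows.
\begin{itemize}
\item If $s\le\mu$, define $A$ and $c$ by $2\mu^2(\mu+2)=s(A+\mu)-c$ with $0\le c<s$. Put $A'=\mu+1$ and $u=(\mu+1)M-cM/s$.
\item If $s>\mu$, then $j=1$ and $s$ divides $B$. Put $A=\mu B/s$, $A'=B/s$ and $u=(\mu+1)M$.
\end{itemize}
In both cases $\mu M\le u\le(\mu+1)M$, and substitution gives
\begin{align}\label{eq_count}
(\mu+1)MA+(u-M)A'=\mu(\mu+2)MB/s .
\end{align}
Let $\zeta=sA-\mu B$. In both cases
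\begin{align}\label{eq_zeta}
\zeta\ge0,\qquad \zeta+sA'\le B .
\end{align}
Indeed, in the first case $\zeta=2\mu^2-s\mu+c$ and $\zeta+sA'=2\mu^2+s+c$. In the second, $\zeta=0$ and $sA'=B$. Since $(j-1)s\le\mu<js$, it follows from (\ref{eq_zeta}) that $(j-1)B\le A$ and $A+A'\le jB$.

\smallskip
\emph{Step 2: Repair symbols.} By the last two inequalities, the flag of $f$ contains spaces $P_f^{(j)}\subseteq G\subseteq G'$ of dimensions $A+B$ and $A+A'+B$. Define
\begin{align*}
R=E_f,\qquad R'=E_f\cap E^{(u+M)},\qquad R_0=E_f\cap E_0 .
\end{align*}
These satisfy $R\supseteq R'\supseteq R_0$ and have dimensions $(\mu+2)M$, $u$ and $\mu M$. For a helper $h$, let $R_h=R\cap E_h$ and $R'_h=R'\cap E_h$. For a helper $h$ and for $h=0$, let $G_h=G\cap P_h^{(j)}$ and $G'_h=G'\cap P_h^{(j)}$, which have dimensions $A$ and $A+A'$. Put
\begin{align*}
T&=(R\otimes G+R'\otimes G')\otimes Q,\\
S_h&=(R_h\otimes G_h+R'_h\otimes G'_h)\otimes Q_h\qquad(1\le h\le d),\\
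S_0&=R_0\otimes G'_0\otimes Q_0 .
\end{align*}
By (\ref{eq_incl}), $E_f\otimes X_f\subseteq T$ and $S_h\subseteq E_h\otimes X_h$ for $0\le h\le d$. Helper $h$ sends the image of $S_h$ in $\F$. Its dimension is the left side of (\ref{eq_count}) times $\dim Q_h$, which equals $\alpha/s$ by Lemma \ref{Lem_Q}. The image of $S_0$ is zero. So it suffices to prove that, generically,
\begin{align}\label{eq_goal}
T=S_0\oplus S_1\oplus\dots\oplus S_d .
\end{align}

Fix generic values for the parameters of $f$, the flag of $E$ and $P_0^{(j)}$. The pair $R'_h\subseteq R_h$ is generic among all nested pairs of subspaces of codimension $M$ in $R'$ and $R$. Likewise, $G_h\subseteq G'_h$ is generic among all nested pairs of subspaces of codimension $B$ in $G$ and $G'$. Each set of nested pairs is a Grassmann bundle over a Grassmannian, hence irreducible, and $\dim S_h$ is constant on them. It is therefore enough to prove (\ref{eq_goal}) for one choice of nested pairs and of $Q_0,\dots,Q_d$.

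\smallskip
\emph{Step 3: Splitting along $G'$.} Write $G=\Phi\oplus G_0$ and $G'_0=G_0\oplus\Gamma$. Then $G'=\Phi\oplus G_0\oplus\Gamma$, with summands of dimensions $B$, $A$ and $A'$. Fix bases of $G_0$ and $\Gamma$. Call the helpers $1,\dots,\mu$ \emph{early} and the other $s$ helpers \emph{late}. In Step 4 we choose integers $Z_h$ such that
\begin{align}\label{eq_Z}
\sum_{h=1}^dZ_h=sA,\qquad 0\le Z_h\le\min\{A,B\},\qquad Z_h+A'\le B\ \text{ for late }h .
\end{align}
Let $G_h$ be the sum of a $Z_h$-dimensional subspace $\Phi_h\subseteq\Phi$ and a coordinate subspace of $G_0$ of dimension $A-Z_h$. As $\sum_h(A-Z_h)=\mu A$, Lemma \ref{Lem_cover}(ii) lets us choose the coordinate subspaces to cover $G_0$ $\mu$ times. For early $h$, put $G'_h=G_h\oplus\Gamma$ and $\Phi'_h=\Phi_h$. For late $h$, put $G'_h=G_h+\Phi'_h$, where $\Phi_h\subseteq\Phi'_h\subseteq\Phi$ and $\dim\Phi'_h=Z_h+A'$.

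Now (\ref{eq_goal}) splits into one condition for each basis vector of $G_0\oplus\Gamma$ and one condition for $\Phi$. These are open conditions on the irreducible variety of the remaining choices, which are the pairs $R'_h\subseteq R_h$, the pairs $\Phi_h\subseteq\Phi'_h$, and the $Q_h$. We may thus verify them one at a time. Take a basis of $R$ whose first $\mu M$ vectors span $R_0$ and whose first $u$ vectors span $R'$. Cut it, in order, into $\mu+2$ \emph{parts} of size $M$.

The condition for a basis vector of $G_0$ is
\begin{align*}
R\otimes Q=(R_0\otimes Q_0)\oplus\bigoplus_hR_h\otimes Q_h,
\end{align*}
where $h$ runs over $\mu$ helpers. Let these helpers omit the first $\mu$ parts, one part each. Together with $R_0$ they cover $R$ $\mu$ times, so Lemma \ref{Lem_cover}(i) applies. For a basis vector of $\Gamma$ the argument is the same, with $R'$ and $R'_h$ in place of $R$ and $R_h$. The remaining condition is
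\begin{align}\label{eq_free}
R\otimes\Phi\otimes Q=\bigoplus_{h=1}^d(R_h\otimes\Phi_h+R'_h\otimes\Phi'_h)\otimes Q_h .
\end{align}

\smallskip
\emph{Step 4(a): Proof of (\ref{eq_free}) for $s\le\mu$.} Define
\begin{align*}
y_i=\begin{cases}s-1,&1\le i\le c,\\ s,&c<i\le\mu,\\ 0,&i=\mu+1,\mu+2,\end{cases}
\qquad\quad
Z_h=\begin{cases}\zeta+A'y_h,&h\le\mu+2,\\0,&h>\mu+2.\end{cases}
\end{align*}
This is possible because $d\ge\mu+2$. We have
\begin{align*}
\sum_hZ_h=\zeta+(\mu+1)(\zeta+s\mu-c)=\zeta+\mu B=sA .
\end{align*}
The rest of (\ref{eq_Z}) follows from (\ref{eq_zeta}) and $A\ge(j-1)B\ge B$.

Let $R_h$ omit part number $\min\{h,\mu+2\}$. For early $h$, take $R'_h=R'\cap R_h$. Divide the first $c$ parts into $s$ sets of $cM/s$ vectors, one set for each late helper. For late $h$, let $R'_h$ be spanned by the basis of $R_0$ with the set of $h$ removed. Then $\dim R'_h=u-M$ and $R'_h\subseteq R_0\subseteq R_h$, as required. A vector of part $i$ lies in $R'_h$ for exactly $y_i$ late helpers.

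Split (\ref{eq_free}) along the basis of $R$. At a given basis vector, helper $h$ contributes $\Phi'_h\otimes Q_h$, $\Phi_h\otimes Q_h$ or nothing. At a vector of part $i$, the contributed subspaces of $\Phi$ have total dimension
\begin{align*}
sA-Z_i+A'y_i=sA-\zeta=\mu B .
\end{align*}
By both parts of Lemma \ref{Lem_cover}, the contributions generically have direct sum $\Phi\otimes Q$. Since this holds at every basis vector, (\ref{eq_free}) follows.

\smallskip
\emph{Step 4(b): Proof of (\ref{eq_free}) for $s>\mu$.} Put $Z_h=0$ for early $h$ and $Z_h=A$ for late $h$. Then (\ref{eq_Z}) holds, because $A+A'=(\mu+1)B/s\le B$. Write $\Phi=\bigoplus_{i\bmod s}\Psi_i$ with $\dim\Psi_i=B/s$. For the $i$-th late helper take
\begin{align*}
\Phi_h=\Psi_{i+1}\oplus\dots\oplus\Psi_{i+\mu},\qquad\Phi'_h=\Psi_i\oplus\Phi_h .
\end{align*}
Then (\ref{eq_free}) splits along the $\Psi_i$. Over each $\Psi_i$, there are $\mu$ helpers that contribute $R_h\otimes Q_h$ and one further helper that contributes $R'_h\otimes Q_h$. Here $R'$ is spanned by the first $\mu+1$ parts. Let these $\mu+1$ helpers omit those parts, one part each. Their subspaces then cover $R$ $\mu$ times, and Lemma \ref{Lem_cover}(i) completes the proof.
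\end{proof}

\subsection{Per-node Storage}

\begin{proof}[Proof of Theorem \ref{Thm_main}(b)]
Let $r=|J\setminus\{1\}|$, so that $r\ge1$. Theorems \ref{Thm_rec2} and \ref{Thm_rep2} give a code with
\begin{align*}
\alpha=MM'\,(\mu+2)\,(2\mu(\mu+1))^r\,N(J)\le MM'\,\mu^{6r}N(J).
\end{align*}
We have $MM'\le L^2$, and $MM'=L$ if $\max D\le2k-2$. It remains to show that $\mu^r$ and $N(J)$ are both $\sigma^{O(\mu/\sigma)}$.

The number $r$ counts distinct positive values of $\lfloor\mu/s\rfloor$ with $s\ge\sigma$. Hence $r\le\min\{\mu/\sigma,2\sqrt\mu\}$. If $\sigma\ge\sqrt\mu$, then $r\log\mu\le2(\mu/\sigma)\log\sigma$. Otherwise,
\begin{align*}
r\log\mu\le4\mu\,\frac{\log\sqrt\mu}{\sqrt\mu}\le8\mu\,\frac{\log\sigma}{\sigma},
\end{align*}
because $(\log y)/y\le2(\log x)/x$ for $2\le x\le y$.

Next let $t=\max J$, so that $\mu/\sigma<t\le2\mu/\sigma$. Then $N(J)=\binom\mu tN'$, where $N'$ is the multinomial coefficient of the blocks inside $\{1,\dots,t\}$. Number these blocks $1,2,\dots$ downwards from $t$, and let $i(x)$ be the number of the block containing $x$. Each of these blocks that is a run lies directly below a level, so $i(x)\le2|J\cap[x,t]|$. For $x\ge2$, a level that is at least $x$ comes from some $s\le\mu/(x-1)\le 2\mu/x$. Therefore $i(x)\le4\mu/x$, and this is also clear for $x=1$. Since $\sum_{i\ge1}1/(2i^2)<1$, the multinomial theorem and $t!\ge(t/3)^t$ give
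\begin{align*}
N'\le\prod_{x=1}^t2\,i(x)^2\le\frac{(32\mu^2)^t}{(t!)^2}\le(288\sigma^2)^t .
\end{align*}
As $\binom\mu t\le(3\sigma)^t$, we conclude that $N(J)\le(10\sigma)^{3t}=\sigma^{O(\mu/\sigma)}$.
\end{proof}

\begin{rmrk}
If $\max\Sigma>\mu$, we may apply part (b) with $\mu$ raised to $\max\Sigma$ and then shorten. Hence $\alpha^*\le L\,\sigma^{Cn/\sigma}$ holds for every $D$.
\end{rmrk}

\section{Lower Bound}\label{Sec_lower}

The results of this section hold over any field. The first lemma is the known reduction to \emph{MSR subspace families} \cite{TWB,GTC,AG}. We include its proof in our notation.

\begin{lem}\label{Lem_family}
Suppose that an $(n,k,D)$ code with per-node storage $\alpha$ exists, and let $s\in\Sigma$. Then there are a space $V$ of dimension $\alpha$, subspaces $H_1,\dots,H_\mu$ of dimension $\alpha/s$, and invertible maps $\phi_{f,p}:V\to V$, for $1\le f\le\mu$ and $1\le p\le s$, such that
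\begin{align}\label{eq_family}
\phi_{f,p}H_i=H_i\quad(i\neq f),\qquad V=\bigoplus_{p=1}^s\phi_{f,p}H_f .
\end{align}
\end{lem}
\begin{proof}
Keep only the nodes $1,\dots,k+s$. We have $\F=W_1\oplus\dots\oplus W_k$. By data reconstruction, each projection $\pi_{p,i}:W_{k+p}\to W_i$ is an isomorphism. For $f\le\mu$, let $S_{h,f}$ be the subspace that node $h$ sends when $f$ is repaired from all other retained nodes. Projecting onto $W_f$ and counting dimensions gives
\begin{align}\label{eq_direct}
W_f=\bigoplus_{p=1}^s\pi_{p,f}S_{k+p,f}.
\end{align}
Take $v\in S_{k+p,f}$, and write $\pi_{p,f}v=\sum_{h\neq f}v_h$ with $v_h\in S_{h,f}$. Projecting onto $W_f$ and using (\ref{eq_direct}), we get $v_{k+p}=v$ and $v_{k+p'}=0$ for $p'\ne p$. Projecting onto $W_i$, for $i\le k$ and $i\neq f$, we then get $\pi_{p,i}v=-v_i$. Hence $\pi_{p,i}S_{k+p,f}=S_{i,f}$ for these $i$.

Put $V=W_k$, $H_f=S_{k,f}$ and $\tau_{p,i}=\pi_{p,i}\pi_{p,k}^{-1}$. Then $\tau_{p,i}H_f=S_{i,f}$ for $i\neq f$, and $W_f=\bigoplus_p\tau_{p,f}H_f$. So the maps $\phi_{f,p}=\tau_{1,f}^{-1}\tau_{p,f}$ satisfy (\ref{eq_family}).
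\end{proof}

Alrabiah and Guruswami \cite{AG} bound $\mu$ by following the dimension of the space of maps that preserve $H_1,\dots,H_f$. We use the same spaces of maps. The new step is to restrict them to a chain of subspaces and to weight the chain by powers of $s$.

\begin{thm}\label{Thm_lower}
Under the conditions (\ref{eq_family}), with $s\ge2$, we have $\alpha^2\ge s^{\lceil\mu/s\rceil}$.
\end{thm}
\begin{proof}
For $0\le f\le\mu$, let $\mathcal A_f$ be the space of linear maps $\psi:V\to V$ with $\psi H_i\subseteq H_i$ for all $i\le f$. For a subspace $U\subseteq V$, define
\begin{align*}
\rho_f(U)=\dim\{\psi|_U:\psi\in\mathcal A_f\}=\dim\mathcal A_f-\dim\mathcal N_f(U),
\end{align*}
where $\mathcal N_f(U)$ consists of the maps in $\mathcal A_f$ that vanish on $U$. For $f\ge1$ we have three inequalities:
\begin{align}
\rho_f(U+U')+\rho_f(U\cap U')&\le\rho_f(U)+\rho_f(U'),\label{eq_r1}\\
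\rho_f(U)-\rho_f(U')&\le\rho_{f-1}(U)-\rho_{f-1}(U')&&\text{if }U'\subseteq U,\label{eq_r2}\\
s\,\rho_f(U)&\le\rho_{f-1}(U)&&\text{if }U\subseteq H_f.\label{eq_r3}
\end{align}
Inequality (\ref{eq_r1}) holds because $\mathcal N_f(U+U')=\mathcal N_f(U)\cap\mathcal N_f(U')$ and $\mathcal N_f(U\cap U')\supseteq\mathcal N_f(U)+\mathcal N_f(U')$. Inequality (\ref{eq_r2}) holds because $\mathcal N_f(U')/\mathcal N_f(U)$ embeds in $\mathcal N_{f-1}(U')/\mathcal N_{f-1}(U)$. For (\ref{eq_r3}), note that $\phi_{f,p}\mathcal A_f\subseteq\mathcal A_{f-1}$ for each $p$. The restrictions of the maps in $\phi_{f,p}\mathcal A_f$ to $U$ form a space of dimension $\rho_f(U)$, and they take values in $\phi_{f,p}H_f$. By (\ref{eq_family}), these $s$ spaces of restrictions are independent.

Adding (\ref{eq_r2}) with $U'=U\cap H_f$ to (\ref{eq_r3}) for $U\cap H_f$, we obtain, for every $U$,
\begin{align}\label{eq_key}
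\rho_f(U)+(s-1)\,\rho_f(U\cap H_f)\le\rho_{f-1}(U).
\end{align}

Define chains $(U_i^f)_{i\in\mathbb Z}$, decreasing in $i$, as follows. Let $U^0_i=V$ for $i\le0$ and $U_i^0=0$ for $i>0$, and put
\begin{align*}
U^f_i=U^{f-1}_i+(U^{f-1}_{i-1}\cap H_f).
\end{align*}
The two summands intersect in $U_i^{f-1}\cap H_f$. Also $U_i^f=V$ for $i\le0$ and $U_i^f=0$ for $i>f$. Thus the series
\begin{align*}
\Omega_f=\sum_{i\in\mathbb Z}s^i\rho_f(U_i^f)
\end{align*}
converges. Writing $U_i$ for $U_i^{f-1}$, and using (\ref{eq_r1}), a shift of the index, and (\ref{eq_key}), we get
\begin{align*}
\Omega_f&\le\sum_is^i\big[\rho_f(U_i)+\rho_f(U_{i-1}\cap H_f)-\rho_f(U_i\cap H_f)\big]\\
&=\sum_is^i\big[\rho_f(U_i)+(s-1)\rho_f(U_i\cap H_f)\big]\le\Omega_{f-1}.
\end{align*}
Therefore $\Omega_\mu\le\Omega_0=\alpha^2s/(s-1)$.

On the other hand,
\begin{align*}
\dim U_i^f-\dim U_i=\dim(U_{i-1}\cap H_f)-\dim(U_i\cap H_f),
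\end{align*}
and the sum of the right side over $i\ge1$ telescopes to $\dim H_f=\alpha/s$. Hence $\sum_{i\ge1}\dim U_i^\mu=\mu\alpha/s$. Each term is at most $\alpha$, so $U_i^\mu\ne0$ for all $i\le t:=\lceil\mu/s\rceil$. The identity map lies in $\mathcal A_\mu$, so $\rho_\mu(U_i^\mu)\ge1$ for these $i$. It follows that $\Omega_\mu\ge\sum_{i\le t}s^i=s^t\cdot s/(s-1)$. Comparing the two bounds gives $\alpha^2\ge s^t$.
\end{proof}

Lemma \ref{Lem_family} and Theorem \ref{Thm_lower} with $s=\sigma$, together with $L\mid\alpha^*$, prove Theorem \ref{Thm_main}(c).

\begin{rmrk}
Theorem \ref{Thm_lower} shows that an MSR subspace family has at most $2s\log_s\alpha$ members, whereas \cite{AG} gives $4s\ln\alpha$. When $\alpha$ is a power of $s$, families with $(s+1)\log_s\alpha$ members exist \cite{WTB}. The bound is thus tight to within a factor smaller than $2$.
\end{rmrk}

\section{Conclusion}

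For linear MSR codes with any set of helper numbers, the logarithm of the optimal per-node storage is, up to constants, the sum of two costs. One is $\log L$, which divisibility forces. The other is $\frac k\sigma\log\sigma$, which the smallest number of helpers forces on its own. When $\min D\ge2k-2$, the optimum is exactly $L$. Outside that range we have not determined the exact value of $\alpha^*$. It remains open to find the best constant in the exponent, to replace $L^2$ by $L$ throughout Theorem \ref{Thm_main}(b), and to realize these parameters explicitly over small fields.

\end{document}
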